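\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathrsfs,tikz-cd,enumitem,hyperref}
\usepackage[margin=3cm]{geometry}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathscr P}\newcommand{\QQ}{\mathscr Q}
\newcommand{\KK}{\mathscr K}\newcommand{\CC}{\mathscr C}
\newcommand{\EE}{\mathscr E}\newcommand{\XX}{\mathscr X}
\newcommand{\cs}{\circledast}
\newcommand{\id}{\mathrm{id}}\newcommand{\op}{\mathrm{op}}\newcommand{\vop}{\mathrm{vop}}
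\newcommand{\Map}{\mathrm{Map}}\newcommand{\Fun}{\mathrm{Fun}}\newcommand{\FUN}{\mathrm{FUN}}
\newcommand{\Oplax}{\mathrm{Oplax}}\newcommand{\Lax}{\mathrm{Lax}}
\newcommand{\Ver}{\mathrm{Vert}}\newcommand{\Hor}{\mathrm{Hor}}\newcommand{\Pro}{\mathrm{Pro}}
\newcommand{\PSh}{\mathrm{PSh}}\newcommand{\Sp}{\mathrm{Sp}}\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\CAT}{\mathrm{CAT}_\infty}\newcommand{\CCAT}{\mathbb{C}\mathrm{at}_\infty}
\newcommand{\SPAN}{\mathbb{S}\mathrm{pan}}\newcommand{\DSPAN}{\mathbb{S}\mathrm{pan}^{\to}}
\newcommand{\Un}{{\textstyle\int}}

\title{Free $\infty$-equipments and the universal property of profunctors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct the free $\infty$-equipment on an $(\infty,2)$-category with comma objects, subject to the Beck--Chevalley condition for comma squares. Its proarrows are spans that compose through comma objects. We also prove that the $\infty$-equipment of $\infty$-categories internal to an $\infty$-topos is freely generated by its vertical fragment, subject to the Beck--Chevalley condition for comma and cocomma squares, and we classify the normal lax and oplax functors out of it. Both results come from one extension theorem for functors between $\infty$-equipments.
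\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An $\infty$-equipment is an $(\infty,2)$-category together with a chosen notion of profunctor, packaged as a double $\infty$-category. Building on work of Wood \cite{Wood}, Ruit showed that this choice suffices to develop weighted colimits, pointwise Kan extensions and exact squares \cite{EquipI}. He also recovered the foundations of category theory internal to an $\infty$-topos $\EE$ from an $\infty$-equipment $\CCAT(\EE)$ \cite{EquipII}. The equipment is the input of that theory, and it is built by hand. This raises two questions. Does an $(\infty,2)$-category generate an equipment by itself, even when it lacks the colimits that are normally used to compose profunctors? And what does it take to define a functor out of an equipment such as $\CCAT(\EE)$?

For spans in an $\infty$-category, the second question is answered by the universal property of Gaitsgory and Rozenblyum \cite{GR}. It was proved by Macpherson \cite{Mac} and Stefanich \cite{Ste}, and extended by Cnossen, Lenz and Linskens \cite{CLL}. It turns adjoints that satisfy base change for pullbacks into a coherent functor on spans, and is a basic tool for constructing six-functor formalisms. It does not apply to Kan extensions, which satisfy base change for comma squares but not for arbitrary pullbacks. The goal of this paper is to answer both questions in the setting where base change is directed.

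\subsection{Directed spans}
We write $f_\cs$ and $f^\cs$ for the companion and the conjoint of an arrow $f$. A square filled by a 2-cell $gq\Rightarrow fp$ is \emph{exact} if its mate $q_\cs p^\cs\to g^\cs f_\cs$ is invertible. Our first result needs no limits or colimits other than comma objects.

\begin{thmintro}\label{A}
Let $\KK$ be an $(\infty,2)$-category with comma objects. There is an $\infty$-equipment $\DSPAN(\KK)$ with vertical fragment $\KK$, in which comma squares are exact and every proarrow has the form $q_\cs p^\cs$. For every $\infty$-equipment $\QQ$, restriction is an equivalence
\[\Oplax(\DSPAN(\KK),\QQ)\xrightarrow{\ \simeq\ }\Fun(\KK,\Ver(\QQ))\]
from the $\infty$-category of normal oplax functors. The strict functors correspond to the functors on $\KK$ that carry comma squares to exact squares.
\end{thmintro}

\noindent This is proved in Section~\ref{sec:spans}, where we also compute the spaces of cells. If $\KK$ is an $\infty$-category with pullbacks, then $\DSPAN(\KK)$ is Haugseng's double $\infty$-category of spans \cite{Hau}. We then recover the theorem of Gaitsgory--Rozenblyum in the case where all arrows acquire adjoints, and the $\infty$-categorical form of the oplax universal property of Dawson, Par\'e and Pronk \cite{DPP}; see also Niefield \cite{Nie}. Spans of ordinary categories, with lax maps and composition by commas, were used by H\"ormann to describe derivators \cite{Hor}. Our cells are a homotopy coherent version of his.

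\subsection{The universal property of profunctors}
Imposing base change for cocomma squares as well produces profunctors.

\begin{thmintro}\label{B}
Let $\EE$ be an $\infty$-topos and $\QQ$ an $\infty$-equipment. Restriction to vertical fragments identifies the following kinds of functors $\CCAT(\EE)\to\QQ$ with full subcategories of $\Fun(\CAT(\EE),\Ver(\QQ))$:
\begin{enumerate}
\item strict functors, with those that carry comma and cocomma squares to exact squares;
\item normal lax functors, with those that preserve fully faithful arrows;
\item normal oplax functors, with those that preserve co-fully faithful arrows.
\end{enumerate}
\end{thmintro}

\noindent Here $u$ is \emph{co-fully faithful} if $u_\cs u^\cs\to\id$ is invertible. Both theorems have a version without double categories. Write $\Pro(\PP)$ for the $(\infty,2)$-category of proarrows of an $\infty$-equipment $\PP$.

\begin{corintro}\label{C}
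Let $\XX$ be an $(\infty,2)$-category.
\begin{enumerate}
\item Functors $\Pro(\DSPAN(\KK))\to\XX$ are the same as functors $\KK\to\XX$ that carry all arrows to left adjoints and satisfy the Beck--Chevalley condition for comma squares.
\item Functors $\Pro(\CCAT(\EE))\to\XX$ are the same as functors $\CAT(\EE)\to\XX$ that carry all arrows to left adjoints and satisfy the Beck--Chevalley condition for comma and cocomma squares.
\end{enumerate}
\end{corintro}

\noindent These results are proved in Section~\ref{sec:prof}. As far as we know, they are new already when $\EE$ is the $\infty$-category of spaces. The closest precedent is due to B\'ilkov\'a, Kurz, Petri\c{s}an and Velebil \cite{BKPV}. They show that a 2-functor on categories enriched in a quantale extends to modules exactly when it preserves the exact squares of Guitart \cite{Gui}. All their hom-categories are posets, so coherence plays no role there. The presentation of profunctors by spans and cospans goes back to Street \cite{Str74,Str80}. Lax functors \emph{into} profunctors are described by Blom \cite{Blom}.

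\subsection{The extension theorem}
In Section~\ref{sec:spanned} we introduce \emph{spanned} $\infty$-equipments. They include $\DSPAN(\KK)$ and all fibrational $\infty$-equipments of \cite{EquipII}. Call a map of spans a \emph{local equivalence} if it induces an equivalence on the associated proarrows $q_\cs p^\cs$. A functor out of a spanned equipment is determined by its effect on objects and arrows alone.

\begin{thmintro}\label{D}
Let $\PP$ be a spanned $\infty$-equipment and $\QQ$ any $\infty$-equipment. Then
\[\Oplax(\PP,\QQ)\to\Fun(\PP_0,\QQ_0)\]
is fully faithful, and its image consists of the functors that preserve local equivalences of spans. A normal oplax functor is strict if and only if it preserves exact squares.
\end{thmintro}

\noindent This is part of Theorem~\ref{thm:ext}. The extension is an ordinary left Kan extension between the unstraightenings of $\PP$ and $\QQ$, and this supplies all of its coherence data.

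\subsection{Applications}
Section~\ref{sec:app} contains the following consequences.
\begin{itemize}
\item The formal category theory of \cite{EquipI} applies in every $(\infty,2)$-category with comma objects, and there it recovers Street's pointwise Kan extensions.
\item The equipment $\CCAT(\EE)$ is characterized uniquely in terms of its vertical fragment.
\item Lifting a monad or a monoidal structure to $\CCAT(\EE)$ is a property, which can be checked on the underlying functor.
\end{itemize}

\subsection*{Conventions}
\begin{itemize}
\item We follow the notation of \cite{EquipII}, with the numbering of its version of August 2024.
\item All lax and oplax functors are normal. A functor between double $\infty$-categories is strict unless stated otherwise.
\item For $(\infty,2)$-categories, $\Fun$ is the underlying $\infty$-category of $\FUN$, and $(-)^\op$ reverses the 1-cells.
\item We enlarge the universe whenever an object needs to be small, and we identify objects with the presheaves they represent.
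\end{itemize}

\section{Preliminaries}

We fix notation and state the results from the literature that we use.

\subsection{$\infty$-Equipments}

\begin{notation}
A double $\infty$-category $\PP$ is a Segal object in $\infty$-categories. An object $Y$ of $\PP_m$ is a \emph{chain} $(F_1,\dots,F_m)$ of proarrows $F_i\colon x_{i-1}\to x_i$. Its \emph{composite} $|Y|$ is its image under the endpoint-preserving map $[1]\to[m]$; for $m=0$ this is $\id_{x_0}$. The degenerate chain on $c$ is denoted by $\id^m_c$.

A \emph{cell} is a morphism of $\PP_1$. It lies \emph{over} $(f,g)$ if its left and right sides are $f$ and $g$. We write $[\sigma|\tau]$ for horizontal pasting, and $\sigma a\colon\id_c\to F$ for the restriction of $\sigma\colon\id_e\to F$ along $a\colon c\to e$.
\end{notation}

An \emph{$\infty$-equipment} is a locally complete double $\infty$-category with all companions and conjoints. We use the following facts from \cite{EquipI} and \cite[Section 2]{EquipII}.
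\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} The projection $\PP_1\to\PP_0^{\times2}$ is a cocartesian and a cartesian fibration. The cocartesian cell over $(f,g)$ with source $F$ is $[\eta^f|\id_F|\eta_g]\colon F\to g_\cs Ff^\cs$, where $\eta^f$ and $\eta_g$ are the conjunction and companionship units. Dually, pasting with counits gives the cartesian cell $g^\cs Gf_\cs\to G$.
\item\label{E2} Cells $\id_a\to\id_b$ over $(u,v)$ are the 2-cells $v\Rightarrow u$ of $\Ver(\PP)$. Companions are covariant, and conjoints contravariant, in both arrows and 2-cells. There is an adjunction $f_\cs\dashv f^\cs$ in $\Hor(\PP)$.
\item\label{E3} The vertical opposite $\PP^\vop$ is an $\infty$-equipment with vertical fragment $\Ver(\PP)^\op$.
\item\label{E4} For an $(\infty,2)$-category $\XX$, the vertical cotensor $[\XX,\PP]$ is an $\infty$-equipment with vertical fragment $\FUN(\XX,\Ver(\PP))$. The evaluation functors to $\PP$ preserve and jointly detect cartesian and cocartesian cells.
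\end{enumerate}

\begin{definition}
A lax square
\[\begin{tikzcd} e\ar[r,"q"]\ar[d,"p"'] & y\ar[d,"g"]\ar[dl,Rightarrow,"\theta"',shorten <=4pt,shorten >=4pt]\\ x\ar[r,"f"'] & z\end{tikzcd}\]
in $\Ver(\PP)$ factors as $\id_e\to g^\cs f_\cs\to\id_z$ with the second cell cartesian. It is \emph{exact} if the first cell is cocartesian, that is, if $q_\cs p^\cs\simeq g^\cs f_\cs$. An arrow $u$ is \emph{fully faithful} if $\id\to u^\cs u_\cs$ is invertible, and \emph{co-fully faithful} if $u_\cs u^\cs\to\id$ is invertible.
\end{definition}

Passing to $\PP^\vop$ preserves exactness and interchanges the last two notions. Strict functors preserve all three. A lax square in an $(\infty,2)$-category $\KK$ is a \emph{comma square} if it exhibits $e$ as the weighted limit $y\times_z z^{[1]}\times_z x$. It is a \emph{cocomma square} if it is a comma square in $\KK^\op$.

A span $e\to x\times y$ of $\infty$-categories is \emph{regular} if $e\to x$ is a cocartesian fibration whose cocartesian arrows lie over equivalences in $y$, and dually $e\to y$ is a cartesian fibration whose cartesian arrows lie over equivalences in $x$.

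\begin{lemma}[{\cite[Proposition 7.5, Lemma 7.7]{EquipII}}]\label{lem:cat}
\leavevmode
\begin{enumerate}
\item Comma and cocomma squares of $\infty$-categories are exact in $\CCAT$.
\item Let $e\to x\times y$ be a regular span with cocomma $f\colon x\to z\leftarrow y\colon g$. For $a\in x$ and $b\in y$, the canonical map $e_{a,b}\to\Map_z(gb,fa)$ exhibits its target as the classifying space of the fiber $e_{a,b}$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:paste}
Let $\sigma\colon\id_e\to F$ and $\sigma'\colon\id_{e'}\to G$ be cocartesian cells over $(p,q)$ and $(p',q')$, with $F$ and $G$ composable. Let $\theta\colon p'b\Rightarrow qa$ be an exact square, with $a\colon c\to e$ and $b\colon c\to e'$. Then $[\sigma a|\theta|\sigma'b]\colon\id_c\to GF$ is cocartesian.
\end{lemma}
\begin{proof}
By \ref{E1} we may take $\sigma=[\eta^p|\eta_q]$ and $\sigma'=[\eta^{p'}|\eta_{q'}]$. By the triangle identities, $\theta'=[\eta_qa|\theta|\eta^{p'}b]$ is the cell $\id_c\to p'^\cs q_\cs$ through which $\theta$ factors. It is cocartesian because $\theta$ is exact. The cell in the statement is $\theta'$ followed by the cocartesian cell $[\eta^p|\id|\eta_{q'}]$.
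\end{proof}

\subsection{Oplax functors}
Let $\pi\colon\Un\PP\to\Delta$ be the cartesian fibration classified by $\PP$. A map in $\Delta$ is \emph{inert} if it is the inclusion of an interval, and \emph{active} if it preserves endpoints. Every map factors uniquely as an active map followed by an inert one.

\begin{definition}
A \emph{normal oplax functor} $\PP\to\QQ$ is a functor $\Un\PP\to\Un\QQ$ over $\Delta$ that preserves the cartesian lifts of inert maps and of surjections. It is \emph{strict} if it preserves all cartesian lifts. We write $\Oplax(\PP,\QQ)\subset\Fun_{/\Delta}(\Un\PP,\Un\QQ)$ for the full subcategory of normal oplax functors, and put $\Lax(\PP,\QQ)=\Oplax(\PP^\vop,\QQ^\vop)^\op$.
\end{definition}

This agrees with the normal lax functors of \cite{EquipII} by \cite[Remark 3.4]{EquipII}. The next result is the vertical dual of \cite[Corollary 3.19]{EquipII}.

\begin{proposition}\label{prop:cocart}
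Normal oplax functors between $\infty$-equipments preserve cocartesian cells.
\end{proposition}

Put $\KK=\Ver(\PP)$. The counit $\KK_v\to\PP$ is levelwise fully faithful, with image the degenerate chains. So we have functors
\[\delta\colon\PP_0\times\Delta\to\Un\KK_v\subset\Un\PP,\qquad (c,[m])\mapsto\id^m_c,\]
where the inclusion is full. A normal oplax functor $H$ preserves the cartesian arrows $\id^m_c\to\id^0_c$. By cancellation, it preserves all cartesian arrows of $\Un\KK_v$. This gives restriction functors
\begin{equation}\label{eq:res}
\Oplax(\PP,\QQ)\to\Fun(\KK_v,\QQ)\simeq\Fun(\Ver(\PP),\Ver(\QQ))\to\Fun(\PP_0,\QQ_0).
\end{equation}
Since $[0]$ is terminal in $\Delta$, the functor $h\mapsto\delta(h\times\id)$ identifies $\Fun(\PP_0,\QQ_0)$ with the full subcategory of $\Fun_{/\Delta}(\PP_0\times\Delta,\Un\QQ)$ on the maps of cartesian fibrations. Under this identification, the composite \eqref{eq:res} is $H\mapsto H\delta$.

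\subsection{$(\infty,2)$-Categories as targets}
Let $\Pro(\PP)$ be the completion of the 2-fold Segal space $\Hor(\PP)$. The following is only needed for Corollary~\ref{C}.

\begin{proposition}\label{prop:sq}
For every $(\infty,2)$-category $\XX$ there is an $\infty$-equipment $\Sq^L(\XX)$ such that
\[\Map(\PP,\Sq^L(\XX))\simeq\Map(\Pro(\PP),\XX)\]
for all $\infty$-equipments $\PP$. Its vertical fragment is the locally full subcategory of $\XX$ on the left adjoints. Its exact squares are those that satisfy the Beck--Chevalley condition.
\end{proposition}
\begin{proof}
Consider functors $A_0\to A_1$ from an $\infty$-category to an $(\infty,2)$-category. The directed \v{C}ech nerve of such a functor is the base change of the double $\infty$-category of squares $\Sq(A_1)$ along $A_0\to A_1^{(1)}$. Loubaton proves that this nerve has a left adjoint, and that the adjunction restricts to an equivalence between essentially surjective functors and double $\infty$-categories with all companions \cite[first theorem of the introduction, $n=1$]{Lou}; see also \cite{LR}.

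Thus $\PP$ is the nerve of an essentially surjective functor $\PP_0\to A_1$. Then $\Hor(\PP)\to A_1$ is fully faithful and essentially surjective, so $A_1\simeq\Pro(\PP)$. As $\Sq(\XX)$ is the nerve of $\XX^{(1)}\to\XX$, we obtain $\Map(\PP,\Sq(\XX))\simeq\Map(\Pro(\PP),\XX)$.

In $\Sq(\XX)$, each vertical arrow is its own companion, and a conjoint is the same as a right adjoint. Let $\Sq^L(\XX)\subset\Sq(\XX)$ contain the cells whose vertical sides are left adjoints. Functors out of $\PP$ preserve conjoints, so they land in $\Sq^L(\XX)$.
\end{proof}

\section{Spanned $\infty$-equipments}\label{sec:spanned}

In this section, $\PP$ is an $\infty$-equipment and $\CC=\PP_0$. We do not assume that $\CC$ has any limits.

\subsection{Local equivalences}
A \emph{span} from $x$ to $y$ is an object $e$ with arrows $p\colon e\to x$ and $q\colon e\to y$. Spans form an $\infty$-category $\Sp(x,y)$, and $\PSh(\Sp(x,y))\simeq\PSh(\CC)/(x\times y)$. Pushing $\id_e$ forward defines
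\[L\colon\Sp(x,y)\to\Hor(\PP)(x,y),\qquad Le=q_\cs p^\cs.\]
Maps $Le\to F$ are the same as cells $\id_e\to F$ over $(p,q)$.

\begin{definition}
A map of spans is a \emph{local equivalence} if $L$ inverts it. A functor $h\colon\PP_0\to\QQ_0$ \emph{respects spans} if it preserves local equivalences.

A presheaf $M$ on $\Sp(x,y)$ is \emph{invariant} if it inverts local equivalences. A map in $\PSh(\CC)/(x\times y)$ is a \emph{weak equivalence} if it is inverted by $\Map(-,M)$ for every invariant $M$.
\end{definition}

Some local equivalences can be seen in the vertical fragment.

\begin{definition}
Let $w\colon e\to e'$ be a map of spans in an $(\infty,2)$-category, and let $(p',q')$ be the legs of $e'$. We call $w$ \emph{elementary} if it has a right adjoint whose counit is inverted by $q'$, or a left adjoint whose unit is inverted by $p'$.
\end{definition}

\begin{lemma}\label{lem:elem}
Elementary maps are preserved by all functors of $(\infty,2)$-categories. In the vertical fragment of an $\infty$-equipment, they are local equivalences.
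\end{lemma}
\begin{proof}
The first claim is clear. The map $Lw\colon q'_\cs w_\cs w^\cs p'^\cs\to q'_\cs p'^\cs$ is induced by the counit of $w_\cs\dashv w^\cs$. If $w\dashv r$ with counit $\epsilon$, then $w_\cs\dashv r_\cs$ by \ref{E2}. By uniqueness of adjoints, $Lw$ is then a whiskering of $(q'\epsilon)_\cs$. If $l\dashv w$ with unit $\eta$, then $l^\cs\dashv w^\cs$, and $Lw$ is a whiskering of $(p'\eta)^\cs$.
\end{proof}

\begin{construction}\label{con:R}
Let $(p,q)\colon e\to x\times y$ be a span in an $(\infty,2)$-category with finite limits and cotensors with the categories $[k]$. Let
\[R_ke=y^{[1]}\times_y e^{[k]}\times_x x^{[1]}\]
be the object that classifies diagrams
\[b\Rightarrow qw_0,\qquad w_0\Rightarrow\dots\Rightarrow w_k,\qquad pw_k\Rightarrow a.\]
It is a span with legs $(a,b)$. Put $Re=R_0e$. Then $R_ke$ is the cotensor of $Re$ with $[k]$ in the slice over $x\times y$, so $R_\bullet e$ is a simplicial span. Identity 2-cells define a map from the constant simplicial span $e$ to $R_\bullet e$.
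\end{construction}

\begin{lemma}\label{lem:R}
Each of the maps $e\to e\times_xx^{[1]}\to Re\to R_ke$ is elementary.
\end{lemma}
\begin{proof}
The first has a right adjoint that forgets $a$, with a counit that changes only $a$. The second has a left adjoint that forgets $b$, with a unit that changes only $b$. The third has a right adjoint that retains $w_0$, with a counit that changes neither $a$ nor $b$.
\end{proof}

\subsection{Generic elements}

\begin{definition}
For a chain $Y=(F_1,\dots,F_m)$, let $tY$ be the presheaf $c\mapsto\Map_{\PP_m}(\id^m_c,Y)$ on $\CC$. By the Segal condition,
\[tY\simeq tF_1\times_{x_1}\dots\times_{x_{m-1}}tF_m,\]
and $tY=x_0$ if $m=0$. We regard $tY$ as a presheaf over $x_0\times x_m$. An element $\sigma\colon c\to tY$ is \emph{generic} if the composite cell $|\sigma|\colon\id_c\to|Y|$ is cocartesian.
\end{definition}

\begin{definition}
The $\infty$-equipment $\PP$ is \emph{spanned} if, for every chain $Y$, the presheaf $tY$ is the colimit of a weakly contractible diagram of representables whose coprojections are all generic.
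\end{definition}

The condition always holds for chains of length $0$. For length $1$, it implies that every proarrow is of the form $Le$.

\begin{lemma}\label{lem:generic}
If $\PP$ is spanned, then every generic element $c\to tY$ is a weak equivalence over $x_0\times x_m$.
\end{lemma}
\begin{proof}
Write $tY=\operatorname{colim}_{i\in I}c_i$ as in the definition. A map between generic elements is a local equivalence, since $L$ carries both of them to $|Y|$. If $M$ is invariant, then $\Map(tY,M)=\lim_iM(c_i)$ is the limit of a diagram of equivalences over a weakly contractible shape. So each $c_i\to tY$ is a weak equivalence. Any generic element factors through some $c_i$, because colimits of presheaves are pointwise. The map $c\to c_i$ is then a local equivalence.
\end{proof}

A cell $\id_e\to F$ is \emph{tabulating} if it exhibits $tF$ as represented by $e$. We say that $\PP$ has \emph{cocartesian tabulations} if every proarrow is the target of a cocartesian tabulating cell.

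\begin{proposition}\label{prop:tab}
An $\infty$-equipment with cocartesian tabulations is spanned. In particular, every fibrational $\infty$-equipment is spanned.
\end{proposition}
\begin{proof}
We show by induction on $m\geq1$ that $tY$ is represented by a generic element. The case $m=1$ is the hypothesis. For $m>1$, let $\sigma\colon\id_w\to F_m$ be a tabulating cell, lying over $(g,q)$. Let $\chi\colon g^\cs F_{m-1}\to F_{m-1}$ be the cartesian cell over $(\id,g)$, and put
\[Y'=(F_1,\dots,F_{m-2},g^\cs F_{m-1}).\]
The universal property of $\chi$ gives $t(g^\cs F_{m-1})\simeq tF_{m-1}\times_{x_{m-1}}w$. Hence $tY'\simeq tY$.

Under this equivalence, the composite cell of an element of $tY$ is the composite cell of the corresponding element of $tY'$, followed by $[\id|\chi|\sigma]\colon|Y'|\to|Y|$. Write $\sigma=[\eta^g|\eta_q]$, and write $\chi$ as the pasting of an identity with the conjunction counit of $g$. A triangle identity turns $[\id|\chi|\sigma]$ into $[\id_{|Y'|}|\eta_q]$, which is cocartesian. So the generic representing element of $tY'$ is generic in $tY$.
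\end{proof}

\begin{remark}
For $m=2$, this shows that condition (2) of \cite[Theorem 7.1]{EquipII} follows from condition (1).
\end{remark}

\section{The extension theorem}

Throughout this section, $\PP$ is a spanned $\infty$-equipment, $\CC=\PP_0$, and $\QQ$ is any $\infty$-equipment.

\begin{theorem}\label{thm:ext}
\leavevmode
\begin{enumerate}
\item The functor $\Oplax(\PP,\QQ)\to\Fun(\PP_0,\QQ_0)$ is fully faithful. Its image consists of the functors that respect spans.
\item The functor $\Oplax(\PP,\QQ)\to\Fun(\Ver(\PP),\Ver(\QQ))$ is fully faithful. Its image consists of the functors whose underlying functor respects spans.
\item A normal oplax functor $\PP\to\QQ$ is strict if and only if it preserves exact squares. It suffices that every cospan in $\PP_0$ can be completed to an exact square whose image is exact.
\end{enumerate}
\end{theorem}

The proof follows after a lemma on Segal objects and a computation of colimits in $\Un\QQ$.

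\subsection{Maps into Segal objects}
Fix $n\geq0$ and put $D=\Delta/[n]$. We write $i$ and $ij$, with $i\le j$, for the vertices and edges of $[n]$, viewed as objects of $D$. A functor $B\colon D^\op\to\PSh(\CC)$ is \emph{Segal} if for all $\beta\colon[m]\to[n]$ the canonical map
\[B(\beta)\to B(\beta_0\beta_1)\times_{B(\beta_1)}\dots\times_{B(\beta_{m-1})}B(\beta_{m-1}\beta_m)\]
is an equivalence.

\begin{lemma}\label{lem:segal}
Let $u\colon A'\to A$ be a map in $\Fun(D^\op,\PSh(\CC))$ that is invertible on vertices, and let $B$ be Segal. Suppose that for every $\beta\in D$, with endpoints $i$ and $j$, and for all maps $A(i)\to B(i)$ and $A(j)\to B(j)$, the map
\[\Map_{/B(i)\times B(j)}(A(\beta),B(ij))\to\Map_{/B(i)\times B(j)}(A'(\beta),B(ij))\]
is an equivalence. Then $u^*\colon\Map(A,B)\to\Map(A',B)$ is an equivalence.
\end{lemma}
\begin{proof}
Let $D_{\mathrm{in}}\subset D$ be the wide subcategory of inert maps, and let $U$ denote restriction to it. The functor $U$ is conservative, preserves colimits and has a left adjoint, so it is monadic. Let $T$ be the monad. By the active--inert factorization, each component of the category of maps from $\gamma$ to objects of $D_{\mathrm{in}}$ has an initial object, which is an active map. The formula for left Kan extensions therefore gives
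\[(TX)(\gamma)\simeq\coprod_{\gamma\to\beta\text{ active}}X(\beta).\]
The bar resolution gives $\Map(A,B)\simeq\lim_{[k]\in\Delta}\Map(T^kUA,UB)$, naturally in $A$. It suffices to treat each $k$ separately.

Since $B$ is Segal, $UB$ is right Kan extended from the full subcategory of $D_{\mathrm{in}}$ on the vertices and edges. The only active map out of a vertex is the identity, so $(T^kUA)(i)=A(i)$. Thus $\Map(T^kUA,UB)$ maps to $\prod_i\Map(A(i),B(i))$, with fibers
\[\prod_{i\le j}\ \prod_{ij\to\beta^1\to\dots\to\beta^k}\Map_{/B(i)\times B(j)}(A(\beta^k),B(ij)).\]
The inner product runs over strings of active maps, with $\beta^0=ij$. Each $\beta^k$ has endpoints $i$ and $j$. By hypothesis, $u$ induces an equivalence on the base and on every fiber.
\end{proof}

\subsection{Nerves of chains}
Fix a functor $h\colon\CC\to\QQ_0$ that respects spans.

\begin{construction}
For $Z\in\QQ_n$, define a presheaf on $\CC\times\Delta$ by
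\[N_hZ(c,[m])=\Map_{\int\QQ}(\id^m_{hc},Z).\]
It maps to the presheaf $\Delta^n\colon(c,[m])\mapsto\Map_\Delta([m],[n])$. Viewed over $\Delta^n$, it is the Segal functor
\[D^\op\to\PSh(\CC),\qquad\beta\mapsto\Map_{\QQ_m}(\id^m_{h(-)},\beta^*Z).\]
For $Y\in\PP_n$, we define $NY$ in the same way from the identity of $\CC$. Thus $NY(\beta)=t(\beta^*Y)$.

A map $\varphi\colon NY\to N_hW$ is \emph{universal} if it induces an equivalence $\Map_{\int\QQ}(W,Z)\to\Map(NY,N_hZ)$ for all $Z\in\Un\QQ$. A transformation $\delta(h\times\id)\to H\delta$ exhibits a functor $H\colon\Un\PP\to\Un\QQ$ as a pointwise left Kan extension along $\delta$ precisely when all the induced maps $NY\to N_h(HY)$ are universal.
\end{construction}

Let $Y=(F_1,\dots,F_n)$ have objects $x_0,\dots,x_n$. Choose cocartesian cells $\sigma_i\colon\id_{e_i}\to F_i$, lying over $(p_i,q_i)$. Let $W=(G_1,\dots,G_n)\in\QQ_n$ have objects $w_0,\dots,w_n$. We call a map $\varphi\colon NY\to N_hW$ over $\Delta^n$ \emph{adapted} to the $\sigma_i$ if it carries each $\id_{x_i}$ to an equivalence $hx_i\to w_i$, and each $\sigma_i$ to a cocartesian cell $\id_{he_i}\to G_i$.

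\begin{proposition}\label{prop:key}
In this situation, the following hold.
\begin{enumerate}
\item The map $NY\to\Delta^n$ induces an equivalence $\Map_\Delta([n],[k])\simeq\Map(NY,\Delta^k)$ for all $k$.
\item An adapted map exists for some $W$.
\item A map over $\Delta^n$ is universal if and only if it is adapted. In particular, being adapted does not depend on the choice of the $\sigma_i$.
\end{enumerate}
\end{proposition}
\begin{proof}
Each $t(\beta^*Y)$ is a weakly contractible colimit of representables, so its colimit over $\CC^\op$ is contractible. Hence the left Kan extension of $NY$ along $\CC\times\Delta\to\Delta$ is represented by $[n]$. This proves (1).

Let $Z=(Z_1,\dots,Z_n)\in\QQ_n$ have objects $z_i$. Put $A=NY$ and $B=N_hZ$, viewed as functors on $D^\op$. We compute $\Map(A,B)$ in three steps.

\emph{Step 1: invariance.} By the Yoneda lemma, a map $A(i)\to B(i)$ is an arrow $u_i\colon hx_i\to z_i$. Given $u_i$ and $u_j$, the pullback of $B(ij)$ to $x_i\times x_j$ is the presheaf
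\[M_{ij}\colon\Sp(x_i,x_j)^\op\to\mathscr S,\qquad e\mapsto\Map\bigl(L(he),\,u_j^\cs\circ(ij)^*Z\circ u_{i\cs}\bigr).\]
It is invariant because $h$ respects spans.

\emph{Step 2: reduction to intervals.} Let $I\subset D$ be the full subcategory of inert maps, which is the poset of intervals of $[n]$. The inclusion has a left adjoint $r$, which carries $\beta$ to the interval between its endpoints. So $r^*$ is left adjoint to restriction to $I$. Put $A'=r^*(A|_I)$, and let $u\colon A'\to A$ be the counit.

At $\beta$ with endpoints $i$ and $j$, this counit is the map $t(Y|_{[i,j]})\to t(\beta^*Y)$ induced by the active map $\beta\to r\beta$. Both chains have the same composite, and the map does not change composite cells. So it carries generic elements to generic elements. Its source has a generic element, so it is a weak equivalence by Lemma~\ref{lem:generic} and two-out-of-three. By Step 1, Lemma~\ref{lem:segal} applies, and we obtain
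\[\Map(A,B)\simeq\Map(A',B)\simeq\Map(A|_I,B|_I).\]

\emph{Step 3: reduction to the spine.} The functor $B|_I$ is right Kan extended from the intervals of length at most one. So a map $A|_I\to B|_I$ consists of arrows $u_i\colon hx_i\to z_i$ together with maps $tF_i\to M_{i-1,i}$. By Lemma~\ref{lem:generic}, such a map is the same as its value on $\sigma_i$. We conclude that evaluation at the $\id_{x_i}$ and the $\sigma_i$ identifies $\Map_{/\Delta^n}(NY,N_hZ)$ with the space of families
\begin{equation}\label{eq:fam}
u_i\colon hx_i\to z_i,\qquad \tau_i\colon\id_{he_i}\to Z_i\ \text{ over }\ (u_{i-1}\circ hp_i,\ u_i\circ hq_i).
\end{equation}

For (2), take $w_i=hx_i$ and $G_i=L(he_i)$, and apply \eqref{eq:fam} with $Z=W$ to the identities and the cocartesian cells.

Now let $\varphi$ be adapted. By the Segal condition for $\QQ$ and the universal property of cocartesian cells, $\Map_{\QQ_n}(W,Z)$ is also the space \eqref{eq:fam}. So $\varphi$ induces an equivalence $\Map_{\QQ_n}(W,Z)\simeq\Map_{/\Delta^n}(NY,N_hZ)$.

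For general $Z\in\QQ_k$, the map $\Map_{\int\QQ}(W,Z)\to\Map(NY,N_hZ)$ lies over $\Map_\Delta([n],[k])$ by (1). On the fibers above $\alpha$, it is the equivalence just obtained for $\alpha^*Z$. Hence $\varphi$ is universal. Conversely, any universal map differs from an adapted one by an equivalence in $\Un\QQ$. This equivalence lies over the identity of $[n]$, so the universal map is adapted.
\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
(1) Let $H$ be a normal oplax functor with underlying functor $h$. It commutes with the formation of identity proarrows, and it preserves cocartesian cells by Proposition~\ref{prop:cocart}. So $h$ respects spans. As $H$ also preserves cartesian lifts of inert maps, the maps $NY\to N_h(HY)$ are adapted. By Proposition~\ref{prop:key}, $H$ is the pointwise left Kan extension of $H\delta$ along $\delta$. By part (1) of that proposition, $\pi\colon\Un\PP\to\Delta$ is likewise the pointwise left Kan extension of $\pi\delta$.

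For any $H'$ over $\Delta$, the space $\Map_{/\Delta}(H,H')$ is a fiber of $\Map(H,H')\to\Map(\pi,\pi)$. Neither term changes upon restriction along $\delta$. This proves full faithfulness.

Conversely, suppose that $h$ respects spans. By Proposition~\ref{prop:key}, the pointwise left Kan extension $H$ of $\delta(h\times\id)$ along $\delta$ exists. For $Y\in\PP_n$, we have $HY\in\QQ_n$, and $\varphi_Y\colon NY\to N_h(HY)$ is an adapted map over $\Delta^n$. It follows that the unit induces an equivalence $\pi\to\pi H$. Thus $H$ and its unit lie over $\Delta$.

Let $\alpha\colon[m]\to[n]$ be inert or surjective. The base change $\alpha^*\varphi_Y\colon N(\alpha^*Y)\to N_h(\alpha^*HY)$ is the composite of $\varphi_{\alpha^*Y}$ with the comparison map $H(\alpha^*Y)\to\alpha^*HY$. So the comparison map is invertible if $\alpha^*\varphi_Y$ is adapted.

The condition on objects is inherited from $\varphi_Y$. Each proarrow of $\alpha^*Y$ is either some $F_i$ or the degeneracy of some object $x_i$. In the first case we choose the cell $\sigma_i$, whose image is cocartesian. In the second case we choose the identity cell of $\id_{x_i}$. As $\varphi_Y$ commutes with degeneracies, its image is the degeneracy of the equivalence $hx_i\to w_i$, which is invertible and hence cocartesian. Thus $H$ is normal oplax.

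The unit $\delta(h\times\id)\to H\delta$ is now a transformation between maps of cartesian fibrations. It is invertible over $[0]$, because the $\varphi_x$ are adapted. So it is invertible, and $H$ extends $h$.

(2) Put $\KK=\Ver(\PP)$, and let $k\colon\KK_v\to\QQ$ be a functor whose underlying functor $h$ respects spans. Since $\Un\KK_v\subset\Un\PP$ is full, the nerve of $Y=\id^n_x$ is the same in both. The map $NY\to N_h(kY)$ is adapted to the identity cells. So $k$ is the pointwise left Kan extension of $k\delta$ along $\CC\times\Delta\to\Un\KK_v$. As in (1), it follows that the last functor in \eqref{eq:res} is fully faithful on such $k$. Together with (1), this proves (2).

(3) Strict functors preserve exact squares. Every cospan $(f,g)$ can be completed to an exact square, by choosing a generic element of $t(g^\cs f_\cs)$. So it remains to prove that the last condition in (3) implies strictness.

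For a chain $Y$, let $\chi_Y\colon H|Y|\to|HY|$ be the comparison map. The category $\Delta$ is generated by surjections, inert maps and inner faces. By the Segal condition, $H$ preserves cartesian lifts of inner faces if $\chi_{(F,G)}$ is invertible for all composable pairs $(F,G)$. By normality, we may instead consider the chain $Y=(F,\id,G)$.

Choose cocartesian cells $\sigma\colon\id_e\to F$ and $\sigma'\colon\id_{e'}\to G$, lying over $(p,q)$ and $(p',q')$. Complete the cospan $(q,p')$ to an exact square $\theta\colon p'b\Rightarrow qa$ whose image is exact. Let $\tau=(\sigma a,\theta,\sigma'b)\colon\id^3_c\to Y$. By Lemma~\ref{lem:paste} and Proposition~\ref{prop:cocart}, both $H|\tau|$ and $|H\tau|$ are cocartesian. Since $|H\tau|\simeq\chi_Y\circ H|\tau|$, the map $\chi_Y$ is invertible.
\end{proof}

\begin{example}\label{ex:span}
Let $\CC$ be an $\infty$-category with pullbacks. The equipment $\SPAN(\CC)$ is fibrational \cite[Corollary 7.8]{EquipII}, and its only local equivalences are the equivalences. So every functor $\CC\to\QQ_0$ extends uniquely to a normal oplax functor $\SPAN(\CC)\to\QQ$. The extension is strict if and only if pullback squares go to exact squares.
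\end{example}

\section{Directed spans}\label{sec:spans}

Let $\KK$ be a small $(\infty,2)$-category with comma objects, and put $\CC=\KK^{(1)}$. We will find $\DSPAN(\KK)$ inside the $\infty$-equipment
\[\widehat\PP=[\KK^\op,\CCAT].\]
The Yoneda embedding \cite{Hin20} identifies $\KK$ with a full sub-$(\infty,2)$-category of $\Ver(\widehat\PP)=\FUN(\KK^\op,\CAT)$ that is closed under comma objects. Commas and cocommas in $\Ver(\widehat\PP)$ are computed pointwise. They are therefore exact, by \ref{E4} and Lemma~\ref{lem:cat}.

\begin{construction}
Let $\DSPAN(\KK)_n\subset\widehat\PP_n$ be the full subcategory of chains whose objects lie in $\KK$ and whose proarrows are equivalent to $Le$ for spans $e$ in $\KK$.

These proarrows include the identities, and the companions and conjoints of all arrows of $\KK$. They are closed under composition. Indeed, if $(a,b)$ are the projections from the comma object of $(q,p')$, then $q'_\cs p'^\cs q_\cs p^\cs\simeq(q'b)_\cs(pa)^\cs$. So $\DSPAN(\KK)$ is an $\infty$-equipment with vertical fragment $\KK$. Its cartesian and cocartesian cells are computed in $\widehat\PP$, and its comma squares are exact.
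\end{construction}

For a span $e$ in $\Ver(\widehat\PP)$, let $(f,g)$ be its cocomma, and let $T_e$ be the comma object of $(f,g)$. Exactness gives $Le\simeq g^\cs f_\cs$. So cells $\id_c\to Le$ are lax squares on the cospan $(f,g)$, and $T_e$ tabulates $Le$. If $e$ is a span in $\KK$, then the Yoneda lemma shows that the presheaf $tLe$ on $\CC$ is $c\mapsto T_e(c)^\simeq$.

\begin{lemma}\label{lem:resolution}
Let $e$ be a span from $x$ to $y$ in $\KK$, and form $R_\bullet e$ in $\Ver(\widehat\PP)$.
\begin{enumerate}
\item The objects $e\times_xx^{[1]}$ and $R_ke$ lie in $\KK$. For every arrow $s\to x$ in $\KK$, the pullback $s\times_xR_ke$ lies in $\KK$. The pullback square, with legs $(s\times_xR_ke\to s,\ s\times_xR_ke\to R_ke)$, is exact.
\item The map $e\to tLe$ extends to an equivalence $\operatorname{colim}_{[k]\in\Delta^\op}R_ke\simeq tLe$ in $\PSh(\CC)/(x\times y)$. Each $R_ke\to tLe$ is generic.
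\end{enumerate}
\end{lemma}
\begin{proof}
(1) The objects $e\times_xx^{[1]}$, $e^{[k]}$ and $B=y^{[1]}\times_ye^{[k]}$ are iterated comma objects, so they lie in $\KK$. The pullback $s\times_xR_ke=B\times_xx^{[1]}\times_xs$ is a further comma object. Taking $s=x$ gives $R_ke$.

Exactness can be checked after evaluating at $c\in\KK$. There $R_ke\to x$ is a cocartesian fibration. So the inclusion of the pullback into the comma $\infty$-category has a left adjoint, given by cocartesian transport, whose unit is inverted by the projection to $s$. The inclusion is thus elementary. Since the comma square is exact, so is the pullback square, by Lemma~\ref{lem:elem}.

(2) By Lemmas~\ref{lem:elem} and~\ref{lem:R}, we have $Le\simeq L(Re)$. Hence $tLe$ is the pointwise core of $T=T_{Re}$. For each $c$, the span $(Re)(c)$ is regular. By Lemma~\ref{lem:cat}, the map $(Re)(c)_{a,b}\to T(c)_{a,b}$ exhibits the space $T(c)_{a,b}$ as a classifying space. The fiber of $(R_ke)(c)^\simeq$ above $(a,b)$ is $\Map([k],(Re)(c)_{a,b})$.

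So the map $Re\to T$ induces an augmentation of $R_\bullet e$ over $tLe$, and this is a colimit cocone on every fiber. Finally, $e\to tLe$ is generic and $e\to R_ke$ is a local equivalence, so $R_ke\to tLe$ is generic.
\end{proof}

Taking fibers in (2) computes the cells of $\DSPAN(\KK)$.

\begin{corollary}\label{cor:cells}
Let $e'$ and $e$ be spans from $x$ to $y$, with legs $(p',q')$ and $(p,q)$. Then $\Map(Le',Le)$ is the classifying space of the $\infty$-category of triples
\[(w\colon e'\to e,\quad pw\Rightarrow p',\quad q'\Rightarrow qw).\]
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{A}]
We first show that $\DSPAN(\KK)$ is spanned. Let $Y=(Le_1,\dots,Le_m)$ be a chain. Colimits in $\PSh(\CC)$ are universal and $\Delta^\op$ is sifted. So Lemma~\ref{lem:resolution}(2) gives
\[tY\simeq\operatorname{colim}_{[k]\in\Delta^\op}\ R_ke_1\times_{x_1}\dots\times_{x_{m-1}}R_ke_m.\]
By Lemma~\ref{lem:resolution}(1) and induction on $m$, each term is representable and is built by exact pullback squares. By Lemma~\ref{lem:paste}, each coprojection is generic. As $\Delta^\op$ is weakly contractible, $\DSPAN(\KK)$ is spanned.

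Next, let $M$ be a presheaf on $\Sp(x,y)$ that inverts elementary maps. By Lemmas~\ref{lem:R} and~\ref{lem:resolution}, restriction along $e\to tLe$ is an equivalence
\[\Map(tLe,M)\simeq\lim_{[k]\in\Delta}M(R_ke)\simeq M(e).\]
A local equivalence $e\to e'$ induces an equivalence $tLe\simeq tLe'$. Hence $M$ is invariant.

Now let $\Phi\colon\KK\to\Ver(\QQ)$ be any functor, and let $G\colon\Phi x\to\Phi y$ be a proarrow. By Lemma~\ref{lem:elem}, the presheaf $\Map(L\Phi(-),G)$ inverts elementary maps, so it is invariant. Since $G$ is arbitrary, $\Phi$ respects spans. Theorem~\ref{thm:ext}(2) now gives the asserted equivalence. The description of the strict functors follows from Theorem~\ref{thm:ext}(3), as every cospan has an exact comma square.
\end{proof}

\begin{example}
If $\KK=\CC$ is an $\infty$-category with pullbacks, then $\DSPAN(\CC)\simeq\SPAN(\CC)$. Indeed, both have the universal property of Example~\ref{ex:span}.
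\end{example}

\begin{example}
For $\KK=\CAT$, the proarrows from the point to itself are $\infty$-categories, and the space of maps from $e'$ to $e$ is the classifying space of $\Fun(e',e)$. The infinite zigzag poset is weakly contractible, but no finite zigzag of natural transformations joins its identity to a constant functor. So it is not equivalent to the point as a proarrow, and $\DSPAN(\CAT)\to\CCAT$ is not an equivalence. Comma squares alone do not suffice in Theorem~\ref{B}.
\end{example}

\section{The universal property of profunctors}\label{sec:prof}

Let $\EE$ be an $\infty$-topos and put $\PP=\CCAT(\EE)$. We will apply the extension theorem to both $\PP$ and $\PP^\vop$.

As before, $T_e$ denotes the comma object of the cocomma of a span $e$. Dually, for a cospan $f\colon x\to z\leftarrow y\colon g$, let $S_z$ be the cocomma object of its comma. Applying Construction~\ref{con:R} in $\Ver(\PP)^\op$ gives the double mapping cylinder
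\[\widetilde z=([1]\times y)\sqcup_{\{1\}\times y}z\sqcup_{\{0\}\times x}([1]\times x).\]

\begin{lemma}\label{lem:topos}
\leavevmode
\begin{enumerate}
\item Comma and cocomma squares are exact in $\PP$. Both $\PP$ and $\PP^\vop$ have cocartesian tabulations. The tabulation of $Le$ in $\PP$ is $T_e$, and its tabulation in $\PP^\vop$ is the cocomma of $e$.
\item For every span $e$, the unique map of spans $Re\to T_e$ under $e$ is co-fully faithful.
\item For every cospan $z$, the unique map of cospans $S_z\to\widetilde z$ over $z$ is fully faithful.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a geometric embedding $\iota\colon\EE\to\PSh(J)$. It induces a strict functor $\iota^*\colon[J^\op,\CCAT]\to\PP$ with a normal lax, levelwise fully faithful right adjoint \cite[Example 4.2]{EquipII}. On vertical fragments, $\iota^*$ is a reflective localization of $(\infty,2)$-categories \cite[Proposition 3.15]{EquipII}. So it preserves weighted colimits, and every span or cospan is in its image. It also preserves finite limits and cotensors with $[k]$, since these are levelwise finite limits of complete Segal objects.

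(1) Exactness is preserved by $\iota^*$ and can be checked pointwise on $J$, so it follows from Lemma~\ref{lem:cat}. The equipment $\PP$ has cocartesian tabulations by \cite[Proposition 7.5]{EquipII}. In particular, every proarrow has the form $Le$. Cells $Le\to\id_z$ are lax squares on the span $e$, so the cocomma square of $e$ gives a universal such cell. This cell is cartesian because the square is exact. Thus it is a cocartesian tabulating cell in $\PP^\vop$. The description of $T_e$ follows as in Section~\ref{sec:spans}.

The map in (2) exists uniquely because $e\to Re$ is a local equivalence and $T_e$ is a tabulation. The map in (3) is its dual. Both maps are preserved by $\iota^*$ and by evaluation at objects of $J$. By \ref{E4}, it therefore suffices to prove (2) and (3) for ordinary $\infty$-categories.

(2) We use that a map of cocartesian fibrations, or of cartesian fibrations, is a localization if it is one on each fiber; see \cite[Proposition 2.1.4]{Hin16}. The span $Re$ is regular, and $T_e\simeq T_{Re}$ is a two-sided discrete fibration. So $Re\to T_e$ is a map of cocartesian fibrations over $x$. Its fiber above $a\in x$ is a map of cartesian fibrations over $y$. By Lemma~\ref{lem:cat}, the fiber of that map above $b\in y$ inverts all morphisms universally. Hence $u\colon Re\to T_e$ is a localization.

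Restriction of presheaves along $u$ is therefore fully faithful. So the counit $u_!u^*\to\id$ is invertible. On representable presheaves, this counit is the map $u_\cs u^\cs\to\id$.

(3) Both $S_z$ and $\widetilde z$ contain $x$ and $y$ as full subcategories, with no morphisms from $x$ to $y$. The $\infty$-category $S_z$ has no further objects. The maps $S_z\to z$ and $\widetilde z\to z$ are local equivalences in $\CCAT^\vop$, by (1) and by Lemma~\ref{lem:R} respectively. This says that, for $a\in x$ and $b\in y$, they induce equivalences from the spaces of maps $b\to a$ to $\Map_z(gb,fa)$. So $S_z\to\widetilde z$ is fully faithful.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
By Lemma~\ref{lem:topos} and Proposition~\ref{prop:tab}, both $\PP$ and $\PP^\vop$ are spanned. So all three restriction functors are fully faithful, by Theorem~\ref{thm:ext}(2). We determine their images. Let $\Phi\colon\Ver(\PP)\to\Ver(\QQ)$ be a functor.

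(3) An arrow $u$ is co-fully faithful if and only if it is a local equivalence from the span $(u,u)$ to the span $(\id,\id)$. So if $\Phi$ respects spans, then it preserves such arrows.

Conversely, suppose that $\Phi$ preserves co-fully faithful arrows. A map of spans whose underlying arrow is co-fully faithful is a local equivalence. So $\Phi$ carries both maps in $e\to Re\to T_e$ to local equivalences, by Lemmas~\ref{lem:elem}, \ref{lem:R} and~\ref{lem:topos}(2). A local equivalence $e\to e'$ induces an equivalence $T_e\simeq T_{e'}$. By two-out-of-three, $\Phi$ respects spans.

(2) Apply the same argument to $\PP^\vop$ and $\QQ^\vop$, using Lemma~\ref{lem:topos}(3).

(1) The condition is necessary, since comma and cocomma squares are exact in $\PP$. Suppose that it holds, and let $e\to e'$ be a local equivalence. By Lemma~\ref{lem:topos}(1), the spans $e$ and $e'$ have the same cocomma $(f,g)$. In the sequence
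\[L(\Phi e)\to L(\Phi e')\to(\Phi g)^\cs(\Phi f)_\cs,\]
the second map and the composite are invertible by assumption. So $\Phi$ respects spans, and it extends to a normal oplax functor. The extension is strict by Theorem~\ref{thm:ext}(3), since comma squares go to exact squares.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
Apply Theorems~\ref{A} and~\ref{B} to $\QQ=\Sq^L(\XX)$, and use Proposition~\ref{prop:sq}.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Category theory in an $(\infty,2)$-category}
Theorem~\ref{A} assigns a formal category theory to every $(\infty,2)$-category with comma objects. Examples include the $(\infty,2)$-categories presented by $\infty$-cosmoi. Riehl and Verity work there with a virtual equipment of modules, in which composites need not exist \cite{RV}.

A 2-cell $f\Rightarrow gw$, with $w\colon i\to j$ and $g\colon j\to x$, is a \emph{left Kan extension} in an equipment if
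\[\Map(F,g^\cs)\to\Map(w^\cs F,f^\cs)\]
is an equivalence for all proarrows $F\colon x\to j$ \cite{EquipI}.

\begin{corollary}
Let $\KK$ be an $(\infty,2)$-category with comma objects.
\begin{enumerate}
\item A 2-cell $f\Rightarrow gw$ is a left Kan extension in $\DSPAN(\KK)$ if and only if it is pointwise in the sense of Street \cite{Str74}. That is, for every $q\colon e\to j$, its pasting with the comma square of $w$ and $q$ is a left extension in $\KK$.
\item The functor $L$ is fully faithful on the spans that are representably two-sided discrete fibrations.
\item For a lax square in $\KK$, the following are equivalent:
\begin{enumerate}
\item each $\KK(c,-)$ carries it to an exact square of $\infty$-categories;
\item it is carried to an exact square by every functor $\KK\to\Ver(\QQ)$ that carries comma squares to exact squares.
\end{enumerate}
\end{enumerate}
\end{corollary}
\begin{proof}
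(1) Write $F=q_\cs p^\cs$, and let $a$ and $b$ be the projections from the comma object to $e$ and $i$. Then $w^\cs F\simeq b_\cs(pa)^\cs$. By \ref{E1} and \ref{E2}, the displayed map carries 2-cells $gq\Rightarrow p$ to 2-cells $fb\Rightarrow pa$ by pasting. It is an equivalence for all $p$ precisely when $gq$ is the left extension of $fb$ along $a$.

(2) For such a span $e$, Lemma~\ref{lem:cat}(2) shows that $e\to tLe$ is an equivalence. Hence maps $Le'\to Le$ are maps of spans $e'\to e$.

(3) By \ref{E4}, condition (a) says that the square is exact in $\DSPAN(\KK)$. This implies (b) by Theorem~\ref{A}. Conversely, each $\KK(c,-)$ is one of the functors in (b).
\end{proof}

\subsection{Uniqueness of profunctors}

\begin{corollary}
Let $\QQ$ be an $\infty$-equipment with an equivalence $\CAT(\EE)\simeq\Ver(\QQ)$. Suppose that comma and cocomma squares are exact in $\QQ$, and that every proarrow is a composite of companions and conjoints. Then the given equivalence extends uniquely to an equivalence $\CCAT(\EE)\simeq\QQ$.
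\end{corollary}
\begin{proof}
Theorem~\ref{B} gives a unique strict extension $H$. Let $F$ and $G$ be parallel proarrows of $\CCAT(\EE)$, and write $F=q_\cs p^\cs$ and $G=g^\cs f_\cs$. Both $\Map(F,G)$ and $\Map(HF,HG)$ are the space of 2-cells $gq\Rightarrow fp$. So $H$ is fully faithful on horizontal mapping $\infty$-categories. It is essentially surjective on them by the last hypothesis. Thus $H_1$ is a fiberwise equivalence of cocartesian fibrations, and $H$ is an equivalence by the Segal condition.
\end{proof}

\subsection{Monads and monoidal structures}
A \emph{normal lax monad} on $\PP$ is an algebra in $\Lax(\PP,\PP)$ for the composition product.

\begin{corollary}
Let $\PP=\CCAT(\EE)$.
\begin{enumerate}
\item Let $\Phi$ be a monad on the $\infty$-category $\PP_0$. Suppose that its underlying functor comes from an endofunctor of $\CAT(\EE)$ that preserves fully faithful arrows. Then $\Phi$ lifts uniquely to a normal lax monad on $\PP$. The lift is strict if and only if that endofunctor carries cocomma squares to exact squares.
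\item A monoidal structure on $\PP_0$ has at most one lift to $\PP$. A lift exists if and only if the tensor product extends to a functor $\PP\times\PP\to\PP$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) The restriction $\Lax(\PP,\PP)\to\Fun(\PP_0,\PP_0)$ is monoidal. It is fully faithful by Theorem~\ref{thm:ext} applied to $\PP^\vop$, and its image contains $\Phi$ by Theorem~\ref{B}. So the algebra structure lifts uniquely. The last claim is Theorem~\ref{thm:ext}(3) for $\PP^\vop$.

(2) Finite products of equipments with cocartesian tabulations again have cocartesian tabulations. So each $\Map(\PP^n,\PP)\to\Map(\PP_0^n,\PP_0)$ is a monomorphism, by Theorem~\ref{thm:ext}. A monoid structure therefore lifts, and does so uniquely, precisely when all of its operations do. The operations are generated by the tensor product and the unit, and the unit always extends.
\end{proof}

\begin{example}
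Let $\mathscr O$ be a one-colored $\infty$-operad. The monad of $\mathscr O$-monoidal $\infty$-categories is
\[x\mapsto\coprod_{n\geq0}(\mathscr O(n)\times x^n)_{h\Sigma_n}.\]
Exact squares of $\infty$-categories are closed under finite products. For a square fibered over a space, exactness can be checked on fibers. So this monad preserves exact squares, and in particular fully faithful functors. It thus lifts uniquely to a strict monad on $\CCAT$. For ordinary categories, extensions of this kind to profunctors are constructed in \cite{FGHW}.
\end{example}

\end{document}
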